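# Bounding the dynamic exponents of the two-state long-range Potts chain: strict slowing down and the limit $z\to2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the critical single-spin-flip dynamics of the two-state Potts chain with couplings $n^{-1-\sigma}$. Throughout the non-classical range $1/2<\sigma<1$, we prove that the dynamic exponent satisfies $\sigma<z\le(3+\sigma)/2$. We also prove that $z\to2$ as $\sigma\to1$, which is twice the limit of the van Hove value. The raw exponent $\delta$ of the decay from the ordered state is shown to be at most $(1-\sigma)/2z$. This disproves, near $\sigma=1$, the proposal $\delta=\beta/\nu$ made on the basis of short-time simulations. All results hold at the exact critical temperature.

---

Dyson proved in 1969 [1] that an Ising chain orders at low temperature when its couplings decay as $n^{-1-\sigma}$ with $0<\sigma<1$. This chain is the case $q=2$ of the long-range Potts model
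$$\beta\mathcal H=-K\sum_{x<y}\frac{\delta_{s_x,s_y}}{|x-y|^{1+\sigma}} .$$
With $s_x=\pm1$, its Boltzmann weight is proportional to $\exp\sum_{x<y}J(y-x)s_xs_y$, where $J(n)=\tfrac K2n^{-1-\sigma}$. We work on the infinite chain at $K=K_c(\sigma)$.

The dynamic exponent $z$ was estimated from short-time simulations by Uzelac, Glumac and Barišić [2]. Da Silva, Drugowich de Felício and Fernandes [3] refined the critical couplings and measured "raw exponents", among them the exponent $\delta$ of the decay $\overline M(t)\sim t^{-\delta}$ from the ordered state. Their data suggested that $z$ drops out of the usual relation $\delta=\beta/\nu z$, leaving $\delta=\beta/\nu=(1-\sigma)/2$ for $q=2$. They left the role of $z$ open.

On the analytical side, there are expansions about $\sigma=1/2$ [4] and a recent functional renormalization study [5]. Neither is rigorous. The variational argument of Abe, Hatano and Halperin [6] gives the van Hove bound $z\ge2-\eta=\sigma$. For short-range models it has been improved to $z\ge2$ [7], but that proof uses the locality of the interaction. We know of no earlier improvement of $z\ge\sigma$ for this chain.

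Let $P_t$ be the continuous-time heat-bath or Metropolis semigroup. Write $\langle\cdot\rangle$ for the critical Gibbs state, $\|\cdot\|$ for its $L^2$ norm, and $S_I=\sum_{x\in I}s_x$. With $\Lambda=[1,L]$ and $S=S_\Lambda$, set
$$\mathcal C_L(t)=\frac{\langle S\,P_tS\rangle}{\langle S^2\rangle},\qquad z_-=\sup\{\zeta:\liminf_L\mathcal C_L(L^\zeta)>0\},\qquad z_+=\inf\{\zeta:\lim_L\mathcal C_L(L^\zeta)=0\}.$$
Dynamic scaling asserts that $z_-=z_+=z$, which we do not assume. Let $\overline M(t)$ be the magnetization at time $t$ from the all-plus state, and $\delta=\limsup_{t\to\infty}(-\ln\overline M(t)/\ln t)$.

**Theorem.** *Let $1/2<\sigma<1$ and $\epsilon=1-\sigma$.*

1. *$\sigma<z_-\le z_+\le(3+\sigma)/2$.*
2. *$z_-$ and $z_+$ tend to $2$ as $\sigma\uparrow1$.*
3. *For each $0<\zeta<z_-$ there are $c,C>0$ such that, for $t\ge1$,*
$$c\,t^{-\epsilon/2\zeta}\le\langle|P_ts_0|\rangle\le C\,t^{-\epsilon/(3+\sigma)},\qquad \overline M(t)\ge c\,t^{-\epsilon/2\zeta}.$$

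*In particular, $\delta<(1-\sigma)/2\sigma$, and $\limsup_{\sigma\uparrow1}\delta/(1-\sigma)\le1/4$.*

Below, $c$, $C$ and the constants in $O(\cdot)$ and $\asymp$ may depend on $\sigma$. We write $\mu_h$ for the state in a uniform field $h$, $m(h)$ for its magnetization, and $p(h)=\int_0^hm$. The proof uses four groups of known facts.

**(a)** The critical Gibbs state is unique and $m(0+)=0$ [8]. The function $G(n)=\langle s_0s_n\rangle$ is nonincreasing in $|n|$, and
$$G(n)\asymp(1+|n|)^{-\epsilon}.\tag{1}$$
See [9, Sec. 3]. In brief, the infrared bound gives $\sum_{|x|\le n}G(x)\le Cn^\sigma$, the Simon–Lieb criterion gives $\sum_{|x|\le n}G(x)(n+1-|x|)^{-\sigma}\ge c$, and monotonicity turns these into (1). Hence $v_\ell=\ell^{-2}\langle S_{[1,\ell]}^2\rangle$ is nonincreasing and $v_\ell\asymp\ell^{-\epsilon}$.

**(b)** We use the Griffiths, FKG and GHS inequalities, the bound of zero-field moments by their Wick sums [10, 11], and the Simon–Lieb inequality [12]. For a finite sum $Y=\sum_y\varphi_ys_y$,
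$$\ln\cosh\|Y\|\le\ln\langle e^Y\rangle\le\sum_yp(|\varphi_y|).\tag{2}$$
The first bound is symmetry and Jensen's inequality. For the second, replace $\varphi$ by $|\varphi|$, switch on the fields $\min(|\varphi_y|,u)$ as $u$ grows, and use $\langle s_y\rangle\le m(u)$.

**(c)** Let $\mathcal P$ be the class of holomorphic functions on $\operatorname{Re}h>0$ that are real for real $h$ and have nonnegative real part. By the Lee–Yang theorem [13], the magnetization at any site of a ferromagnet in fields $h\varphi_y$, with $\varphi_y\ge0$, belongs to $\mathcal P$. The sets $\{f\in\mathcal P:f(1)\le C\}$ are compact. Each $f\in\mathcal P$ has the form $ah+\int_{[0,\infty)} h(h^2+u)^{-1}\varrho(du)$ with $a,\varrho\ge0$. Two consequences follow.

- **(LY1)** If $f(h)\le bh$ for all $h>0$, then $(bh-f(h))/h^3$ is nonincreasing. Indeed, it equals $(b-f'(0))h^{-2}+\int u^{-1}(h^2+u)^{-1}\varrho(du)$.
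- **(LY2)** For each $\eta>0$ there is $\eta'>0$ such that, for nondecreasing $f\in\mathcal P$, the bound $f(h/2)\ge(1-\eta')f(h)$ implies $f(\eta h)\ge(1-\eta)f(h)$. Otherwise, rescaled counterexamples would converge to a nonconstant holomorphic function that is constant on $[1/2,1]$.

**(d)** The flip rates $c_x$ lie between two positive constants, and $P_t$ is reversible and preserves increasing functions [14]. Let $\partial_xf$ be half the difference between the values of $f$ at $s_x=1$ and $s_x=-1$. The Dirichlet form is $\mathcal E(f,g)=2\sum_x\langle c_x\,\partial_xf\,\partial_xg\rangle$.

We begin with two equilibrium estimates. Put $j_1=0$ and $j_\ell=J(\ell-1)-2J(\ell)+J(\ell+1)>0$ for $\ell\ge2$. Then $j_\ell=\mathrm{const}\cdot\ell^{-3-\sigma}(1+O(\ell^{-2}))$ and $J(n)=\sum_{\ell>n}(\ell-n)j_\ell$. The Boltzmann weight is therefore proportional to
$$\exp\Big(\tfrac12\sum_Ij_{|I|}S_I^2\Big),$$
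where $I$ runs over intervals.

In the spirit of Hutchcroft's work on long-range percolation [15], we vary a cutoff. The model of range $r\ge1$ keeps the intervals with $|I|\le\lfloor r\rfloor$ and a fraction $r-\lfloor r\rfloor$ of the weight of the next length. Let $m_r(h)$ be its magnetization. Let $B_r=\sum_{\ell>r}\ell^2j_\ell$ for integer $r$, interpolated linearly. Thus $B_r\asymp r^{-\sigma}$ and $|B_r'|/B_r\sim\sigma/r$. Define $\tilde m_r$ by
$$\tilde m_r\big(y+B_rm(y)\big)=m(y),\qquad y\ge0.$$
This function is nondecreasing, is $1/B_r$-Lipschitz, and vanishes at $0$.

**Lemma 1.** *We have $\tilde m_r\le m_r\le m$ and $\int_0^\infty(m_r-\tilde m_r)\,dh\le\frac12B_rv_{\lfloor r\rfloor}$.*

*Proof.* By Griffiths, $m_r\uparrow m$. As in [16], GHS gives $\partial_rm_r\le|B_r'|\,m_r\,\partial_hm_r$. Fix $y>0$, and set $u=m(y)$ and $\phi(r)=m_r(y+B_ru)$. Then $\phi'\le|B_r'|(\phi-u)\partial_hm_r$. If $\phi(r)<u$, then $\phi$ is nonincreasing from $r$ on. This contradicts $\phi(r')\ge m_{r'}(y)\to u$, so $\tilde m_r\le m_r$.

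Let $\Pi$ and $\Pi_r$ be the pressures of the full and truncated models. Applying $\frac12S_I^2\ge u|I|S_I-\frac12u^2|I|^2$ to the deleted terms gives $\Pi(y)\ge\Pi_r(y+B_ru)-\frac12B_ru^2$. Switching these terms on at zero field gives $\Pi(0)\le\Pi_r(0)+\frac12B_rv_{\lfloor r\rfloor}$. Hence
$$\int_0^{y+B_ru}m_r\le p(y)+\tfrac12B_ru^2+\tfrac12B_rv_{\lfloor r\rfloor}=\int_0^{y+B_ru}\tilde m_r+\tfrac12B_rv_{\lfloor r\rfloor}.\qquad\square$$

**Lemma 2.** *For $0<h\le1$, $m(h)\asymp h^\alpha$, where $\alpha=\epsilon/(1+\sigma)<1/3$.*

*Proof.* By (2), $\ell hm(h)\ge\ln\cosh(h\ell\sqrt{v_\ell})$. Taking $\ell\asymp h^{-2/(1+\sigma)}$ gives the lower bound.

Suppose that $m(h)/h^\alpha$ is unbounded. Its records along $h=2^{-i}$ give a sequence $h\to0$ with $m(h)/h^\alpha\to\infty$ and $m(2h)/m(h)\to b\in[1,2^\alpha]$. Fix $a>0$ and choose $r$ with $B_r=ah/m(h)$. Then
$$\frac{B_rv_{\lfloor r\rfloor}}{hm(h)}\le\frac{C}{r\,hm(h)}\le C_a\Big(\frac{h^\alpha}{m(h)}\Big)^{(1+\sigma)/\sigma}\to0 .$$
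By Lemma 1 and compactness, $m_r(hy)/m(h)$ and $\tilde m_r(hy)/m(h)$ have a common subsequential limit $f(y)$ in $\mathcal P$. It satisfies $f(y)\le y/a$, $f(1+a)=1$ and $f(2+ab)=b$. Now (LY1) gives $2(1+a)^3\le(2+2^\alpha a)^3$. This is false for large $a$, because $3\alpha<1$. $\square$

We can now prove the upper bound on $z$. The idea is that a translation of the chain can be carried out one site at a time, at bounded energy cost.

*Proof of $z_+\le(3+\sigma)/2$ and of part 3.* Let $0<h\le1$, and let $s^{(y)}$ be $s$ with site $y$ deleted: $s^{(y)}_x=s_x$ for $x<y$, and $s^{(y)}_x=s_{x+1}$ for $x\ge y$. In a finite chain, deletion changes the logarithm of the weight by at most
$$h+2\sum_nJ(n)+\sum_nn\big(J(n)-J(n+1)\big)\le C.$$
Passing to the infinite chain, the law of $s^{(y)}$ under $\mu_h$ is at most $C\mu_h$.

The configurations $s^{(y)}$ and $s^{(y+1)}$ differ only at $y$. As $y$ runs from $-\infty$ to $\infty$, they interpolate between the translate of $s$ and $s$. Since $P_us_0$ is continuous and increasing,
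$$\mu_h\big(|P_us_1-P_us_0|\big)\le C\sum_y\mu_h(\partial_yP_us_0).$$
The rates satisfy detailed balance at zero field, so
$$\frac{d}{du}\mu_h(P_us_0)=-2(1-e^{-2h})\sum_y\mu_h\big(\mathbf 1_{s_y=1}\,c_y\,\partial_yP_us_0\big)\le-ch\sum_y\mu_h(\partial_yP_us_0).$$
By FKG, $\mu_h(P_us_0)\ge0$, so this quantity stays in $[0,m(h)]$. Hence some $u\le t$ satisfies $\mu_h(|P_us_1-P_us_0|)\le Cm(h)/ht$.

Under a monotone coupling of $\mu_h$ with the critical state, the two values of $P_us_x$ differ in mean absolute value by $\mu_h(P_us_x)\le m(h)$. Comparing $P_us_0$ with the average of $P_us_1,\dots,P_us_n$ therefore gives
$$\langle|P_ts_0|\rangle\le\langle|P_us_0|\rangle\le\sqrt{v_n}+2m(h)+\frac{Cn\,m(h)}{ht}.$$
Take $n\asymp t^{2/(3+\sigma)}$ and $h=n^{-(1+\sigma)/2}$. Lemma 2 gives the upper bound in part 3.

Finally, $\|P_tS\|\le\|P_tS\|_1^{1/3}\|S\|_4^{2/3}$ and $\|S\|_4\le3^{1/4}\|S\|$. Thus
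$$\mathcal C_L(t)^3\le CL^{\epsilon/2}\langle|P_ts_0|\rangle\le CL^{\epsilon/2}\,\overline M(t),$$
where the last step uses monotonicity and spin-flip symmetry. This yields $z_+\le(3+\sigma)/2$. Taking $L=\lceil t^{1/\zeta}\rceil$ yields the lower bounds in part 3. $\square$

The lower bounds on $z$ rest on a reduction to equilibrium quantities. Let $R=\lfloor L/\ln L\rfloor$. From now on, sums over intervals are restricted to $|I|\le R$. Define
$$H_x=\tfrac12\sum_{I\ni x}j_{|I|}S_I^2,\qquad g=\tfrac16\sum_{I\cap\Lambda\ne\emptyset}j_{|I|}S_I^3,\qquad E=\frac{\langle Sg\rangle}{\langle S^2\rangle}.$$
Write $H=H_0$ and $\Lambda^+=[1-R,L+R]$. By (1), $\langle H\rangle\asymp\ln L$ and $\langle SS_{\Lambda^+}\rangle/\langle S^2\rangle\to1$. For $0\le\lambda\le1$, the state tilted by $e^{-\lambda H}$ is still a ferromagnet, with weaker couplings.

**Lemma 3.** *For $0<\lambda\le1$,*
$$z_-\ge\sigma+\liminf_{L\to\infty}\frac{-\ln\langle e^{-\lambda H}\rangle-\lambda E}{\ln L}.$$

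*Proof.* Suppose that $\|P_TS\|\le\rho\|S\|$ with $\rho\le1/2$. The function $F=\int_0^TP_tS\,dt$ is increasing, and $\mathcal E(F,f)=\langle(S-P_TS)f\rangle$. In particular,
$$\mathcal E(F,S)\ge(1-\rho)\|S\|^2,\qquad\mathcal E(F,F)\le2T\|S\|^2.$$
Let $Q$ be the probability law of a pair $(x,s)$ with density $w=2Lc_x\partial_xF/\mathcal E(F,S)$, relative to a uniform $x\in\Lambda$ and an independent critical $s$. Then
$$Q[w]\le\frac{CL\,\mathcal E(F,F)}{\mathcal E(F,S)^2}\le CTL^{-\sigma}.\tag{3}$$

The Wick bound gives $\langle S_I^3S_{I'}^3\rangle\le15\langle S_I^2\rangle\langle S_{I'}^2\rangle\langle S_IS_{I'}\rangle$. Hence $\|g\|\le C\langle H\rangle\|S_{\Lambda^+}\|\le C\|S\|\ln L$, and $0\le E\le C\ln L$. Since $g$ is increasing, the sites outside $\Lambda$ contribute nonnegatively to $\mathcal E(F,g)$, and
$$Q[\partial_xg]\le\frac{\mathcal E(F,g)}{\mathcal E(F,S)}\le E+C\rho\ln L .$$
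For $x\in I$ we have $\partial_xS_I^3=3(S_I-s_x)^2+1$. As $\sum_\ell\ell j_\ell<\infty$, it follows that $\partial_xg\ge H_x-C\sqrt{H_x}$ on $\Lambda$. Therefore
$$Q[H_x]\le E+C\rho\ln L+C\sqrt{\ln L}.$$

Jensen's inequality gives $\langle e^{-\lambda H}\rangle\ge Q[e^{-\lambda H_x}/w]\ge e^{-\lambda Q[H_x]}/Q[w]$. With (3), we obtain
$$\ln T\ge\sigma\ln L-\ln\langle e^{-\lambda H}\rangle-\lambda E-C\rho\ln L-C\sqrt{\ln L}.$$
If $\zeta$ is below the claimed bound and $\rho$ is small, this fails at $T=L^\zeta$ for all large $L$. Then $\mathcal C_L(T)\ge\mathcal C_L(2T)>\rho^2$. $\square$

The identity behind this proof resembles the zero-bias transformation [17]. For a Gaussian field one would have $E\sim\langle H\rangle$, and the lemma would give nothing beyond $z\ge\sigma$. We show next that $E$ is smaller by a fixed factor.

*Proof of $z_->\sigma$.* Let $I$ meet $\Lambda$, with $|I|=\ell\le R$. Let $f(h)$ be the mean of $S$ when a field $h$ acts on $I$ only. Then $f\in\mathcal P$, $f$ is concave for $h\ge0$, and $f'(0)=\langle SS_I\rangle\ge c\ell L^\sigma$.

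By Simon–Lieb, the magnetization at $n\notin I$ is at most $m(h)\sum_{y\notin I,\,x\in I}G(n-y)J(|x-y|)$. Summing over $n$ gives
$$f(h)\le m(h)(\ell+CL^\sigma\ell^\epsilon)\le Ch^\alpha L^\sigma\ell^\epsilon.$$
So $f(h)\le\frac12hf'(0)$ at $h=a\ell^{-(1+\sigma)/2}$, for a large constant $a$. By (LY1),
$$-\tfrac16f'''(0)\ge\frac{f'(0)}{2h^2}\ge c\langle S_I^2\rangle\langle SS_I\rangle .$$
Since $f'''(0)=\langle SS_I^3\rangle-3\langle S_I^2\rangle\langle SS_I\rangle$, summation over $I$ gives $E\le(1-c)\langle H\rangle$ for large $L$.

For $I,I'\ni0$ with lengths $\ell\le\ell'$, (1) gives $\langle S_IS_{I'}\rangle\le C\ell\,\ell'^{\sigma}$. By the Wick bound and Griffiths, the variance of $H$ in any of the tilted states is at most
$$\tfrac12\sum_{I,I'\ni0}j_{|I|}j_{|I'|}\langle S_IS_{I'}\rangle^2\le C\sum_{\ell\le\ell'\le R}\ell^{-\sigma}\ell'^{\,\sigma-2}\le C\ln L .$$
Thus $-\ln\langle e^{-\lambda H}\rangle\ge\lambda\langle H\rangle-C\lambda^2\ln L$. Lemma 3 yields $z_-\ge\sigma+c\lambda-C\lambda^2$, which exceeds $\sigma$ for small $\lambda$. $\square$

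We turn to the limit $\sigma\uparrow1$. The guide is Kosterlitz's picture [18] of ordered domains separated by rare walls. If block magnetizations have nearly fixed magnitude, then $H$ is close to a number $\Theta$, and $E$ is close to $\Theta/3$. Lemma 3 with $\lambda=1$ then gains $2\Theta/3$. This is the energy of one wall, which must be at least its entropy $\ln L$. We now prove these statements in the form we need.

From here on, $o(1)$ denotes a quantity that vanishes when first $L\to\infty$ and then $\sigma\uparrow1$. By (LY2), we can choose an odd integer $A=A(\sigma)\le1/\epsilon$, tending to infinity so slowly that, for nondecreasing $f\in\mathcal P$,
$$f(h/2)\ge(1-\sqrt\epsilon)f(h)\quad\Longrightarrow\quad f(h/A^2)\ge(1-1/A)f(h).\tag{4}$$

By concavity and Lemma 2, $h/m(h)$ increases from $0$ to $\infty$ with positive derivative. We may therefore define decreasing functions $h_r,\theta_r$ and the number $\Theta$ by
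$$h_r=AB_r\theta_r,\qquad\theta_r=m(h_r),\qquad\Theta=\tfrac12\sum_{\ell\le R}\ell^3j_\ell\theta_\ell^2.$$
For $r<1$, give $B_r,h_r,\theta_r$ their values at $r=1$. Lemma 2 gives $\theta_r\asymp r^{-\epsilon/2}$ for $r\ge1$, so $\Theta\asymp\ln L$. Comparison with an integral shows that, for fixed $\sigma$ and $b>0$,
$$\tfrac12\sum_{\ell\le R}\ell^3j_\ell\theta_{b\ell}^2=b^{-\epsilon}\Theta+O(1).\tag{5}$$

Divide the lengths up to $R$ into stretches $(A^k,A^{k+1}]$. Call $k$ *good* if $\theta_{A^{k+3}}\ge(1-\sqrt\epsilon)\theta_{A^k}$. We also declare a finite, $\sigma$-dependent number of initial stretches bad, so that $B_{Ar}\le B_r/4$ and $h_r\le\epsilon$ beyond them.

The bad stretches are negligible in two senses.

- Since $\theta_R\ge cR^{-\epsilon/2}$, there are at most $\frac32\sqrt\epsilon\ln R+O(1)$ of them. Their total logarithmic length is therefore $o(1)\ln L$.
- On a non-initial bad stretch, $\sqrt\epsilon\,\theta_\ell^2\le\theta_{\ell/A}^2-\theta_{A^3\ell}^2$. By (5), the bad stretches contribute at most $\epsilon^{-1/2}(A^\epsilon-A^{-3\epsilon})\Theta+O(1)=o(1)\Theta$ to $\Theta$.

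For good $k$ and $A^k\le r\le A^{k+2}$, Lemma 1 gives
$$m_r(h_r/2)\ge m(h_r/4)\ge\theta_{Ar}\ge(1-\sqrt\epsilon)\theta_r\ge(1-\sqrt\epsilon)m_r(h_r).\tag{6}$$

The next lemma is a scale-averaged analogue of the Thouless inequality for $\sigma=1$ [19].

**Lemma 4.** $\frac23\Theta\ge(1-o(1))\ln L$.

*Proof.* In the model of range $r$, let $\nu$ be the state in a uniform field $h$. Let $\nu_a$ be the state with field $-h$ on $y\le a$ and $+h$ on $y>a$. Let $\tau(r,h)$ be the limit of $\ln(Z_\nu/Z_{\nu_0})$ on the free chains $[1-N,N]$. These chains have finite range, so exponential mixing gives the existence of the limit and allows termwise differentiation. By Griffiths, $\tau\ge0$, and clearly $\tau(1,h)=0$.

Put $u=m_r(h)$ and $d_y=d_{1-y}=u-\nu_0(s_y)\ge0$ for $y\ge1$. Then $\partial_h\tau=2\sum_{y\ge1}d_y$.

*Energy of the wall.* Lebowitz's duplication argument [10] gives $\operatorname{Cov}_\nu(s_x,s_y)\le\operatorname{Cov}_{\nu_0}(s_x,s_y)$. To see this, take independent $s\sim\nu$ and $s'\sim\nu_0$ in finite volume, and condition on the set $U$ where they agree. Then $(s+s')/2$ on $U$ and $(s-s')/2$ on $U^c$ are independent ferromagnets in nonnegative fields. By Griffiths, $U$ satisfies the FKG condition, and the two conditional magnetizations are respectively increasing and decreasing in $U$. Hence $\operatorname{Cov}(s_x+s'_x,s_y-s'_y)\le0$, as claimed.

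It follows that $\nu(s_xs_y)-\nu_0(s_xs_y)\le u^2-\nu_0(s_x)\nu_0(s_y)$. This is at most $u(d_x+d_y)$ for sites on the same side of the step, and at most $2u^2$ otherwise. Since $\sum_{n<\ell}n(\ell-n)\le\ell^3/6$,
$$\partial_r\tau\le|B_r'|\big(u\,\partial_h\tau+\tfrac13\lceil r\rceil u^2\big).\tag{7}$$

*Entropy of the wall.* Put $\kappa=2hu$, $\omega=h\,\partial_hm_r/u$ and $X_I=2hS_I$. Each $\nu_a$ lies stochastically between $\nu$ and its spin flip. Therefore
$$\nu_a\big[(|X_I|-\kappa|I|)_+\big]\le\sqrt{\operatorname{Var}_\nu X_I}\le\sqrt{2\omega\kappa|I|}.\tag{8}$$
Moreover, $d\nu_0/d\nu_a=e^{X_{(0,a]}}$. The normalizing constant is $1$, because reflection followed by spin flip exchanges the two states and reverses the sign of $X_{(0,a]}$.

For integers $i,n\ge1$, let $a=2in$, $b=2n\kappa$ and $I_i=(a-n,a+n]$. Let $\bar X$ be $X_{I_i}$ clipped to $[-b,b]$. By symmetry, $\nu_a[\bar X]=0$. We have $e^{X_{(0,a]}}\ge e^{-ib}\big(1-(|X_{(0,a]}|-ib)_+\big)$, so two applications of (8) give
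$$2h\sum_{y\in I_i}d_y\ge\nu_0[b-\bar X]-\sqrt{2\omega b}\ge be^{-ib}\big(1-2\sqrt{2\omega ib}\big)-\sqrt{2\omega b}.$$
The $I_i$ are disjoint. Sum over $i\le N$, let $\omega,\kappa\to0$ with $b$ tending to a positive limit, and then let $N\to\infty$ and $b\to0$. This shows that $\liminf h\,\partial_h\tau\ge1$ as $\omega,\kappa\to0$.

*Conclusion.* On good stretches, at $h=h_r$, concavity and (6) give $\omega\le2\sqrt\epsilon$, and $\kappa\le2\epsilon$. So $h_r\partial_h\tau\ge1-o(1)$ there. Since $u\le\theta_r$ and $h_r'\le-A|B_r'|\theta_r$, (7) gives
$$\frac{d}{dr}\tau(r,h_r)\le-\Big(1-\frac1A\Big)\frac{|B_r'|}{B_r}\,h_r\partial_h\tau+\tfrac13|B_r'|\lceil r\rceil\theta_r^2 .$$
Integrate over $[1,R]$, using $\partial_h\tau\ge0$ on bad stretches. The result is $0\le-(1-o(1))\ln L+\frac23\Theta+O(1)$. $\square$

In particular, errors of size $o(1)\ln L$ are also $o(1)\Theta$.

**Lemma 5.** *Uniformly for $0<t\le\sqrt A$, $\ \ln\langle e^{tH}\rangle\le(1+o(1))\,t\,\Theta$.*

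*Proof.* Since $t^{-1}\ln\langle e^{tH}\rangle$ is nondecreasing, we may take $t=\sqrt A$. With independent standard Gaussians $\xi_I$, set, for $|y|<R$,
$$\varphi_y=\sum_{I\ni0,y}\sqrt{tj_{|I|}}\,\xi_I,\qquad D_y=\sum_{I\ni0,y}|I|j_{|I|}\le B_{|y|}.$$
The Gaussian transformation and (2) give $\langle e^{tH}\rangle\le\mathbb E\exp\sum_yp(|\varphi_y|)$. Concavity gives $m(u)\le\theta_r+u/(AB_r)$. Taking $r=|y|$, we get for any $b>0$
$$\sum_yp(|\varphi_y|)\le\frac b2\sum_yD_y\theta_{|y|}^2+\frac t2\Big(\frac1b+\frac1A\Big)\mathcal Q,\qquad\mathcal Q=\sum_y\frac{\varphi_y^2}{tD_y}.$$

By Cauchy–Schwarz, $\varphi_y^2\le tD_y\sum_{I\ni0,y}\xi_I^2/|I|$. So the quadratic form $\mathcal Q$ has eigenvalues in $[0,1]$. Its trace is at most $\sum_{|y|<R}(|y|+1)^{-1}\le2\ln R+2$.

Choose $b=(1+o(1))t$ so that $t(1/b+1/A)=1-A^{-1/4}$. The term in $\mathcal Q$ then contributes at most $A^{1/4}(\ln R+1)=o(1)t\Theta$ to the logarithm of the expectation.

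Finally, $\sum_{y\in I}\theta_{|y|}^2\le|I|\int_0^1\theta_{u|I|/3}^2\,du$. By (5) and dominated convergence,
$$\tfrac12\sum_yD_y\theta_{|y|}^2\le\Big(\int_0^1(u/3)^{-\epsilon}du+o(1)\Big)\Theta=(1+o(1))\Theta.\qquad\square$$

For the lower tail of $H$, we use Lee–Yang analyticity to continue a magnetization plateau down to small fields. Bhattacharya [20] has used such a continuation for the equilibrium chain at $\sigma=1$.

**Lemma 6.** $\ln\langle e^{-H}\rangle\le-(1-o(1))\Theta$.

*Proof.* Let $k$ be good and $r=A^{k+2}$. By (4) and (6), $m_r(h)\ge(1-o(1))\theta_r$ for $h\ge B_r\theta_r/A$. Also $\tilde m_r(h)\le h/B_r$. Integrating the difference up to $B_r\theta_r$ and applying Lemma 1 gives
$$v_r\ge(1-o(1))\theta_r^2.\tag{9}$$

Let $Y=\sum_{I\ni0}j_{|I|}|I|\theta_{|I|}S_I$, and let $Y_k$ be the part with lengths in stretch $k$. Let $W$ be the centred interval of $r$ sites. On the support of $Y_k$, monotonicity of $G$ gives
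$$\langle s_yS_W\rangle\ge(1-2/A)\langle s_0S_W\rangle\ge(1-2/A)\,rv_r.$$
By (9), for good $k$,
$$\|Y_k\|\ge\frac{\langle Y_kS_W\rangle}{\|S_W\|}\ge(1-o(1))\sum_{\ell\text{ in stretch }k}\ell^3j_\ell\theta_\ell^2 .$$
There are $o(1)\ln L$ stretches. So for fixed $a>0$, FKG and (2) give
$$\ln\langle e^{aY}\rangle\ge\sum_k(a\|Y_k\|-\ln2)\ge(2a-o(1))\Theta.\tag{10}$$

Now put $\psi(a)=\ln\langle e^{aY-H}\rangle$. Completing the square gives $Y\le H+\Theta$, so $aY-H\le(a-1)H+a\Theta$. Cauchy–Schwarz gives $\psi(a)\ge2\ln\langle e^{aY/2}\rangle-\ln\langle e^H\rangle$. With Lemma 5 and (10), these two bounds yield
$$\psi(a)=(2a-1+o(1))\Theta\qquad\text{for each fixed }a\ge1.$$
By convexity, both $\psi'(2)$ and $\psi'(4)$ equal $(2+o(1))\Theta$.

The state tilted by $e^{-H}$ is a ferromagnet, so $\psi'\in\mathcal P$. By (LY2), $\psi'(\eta)\ge(2-o(1))\Theta$ for each fixed $\eta\in(0,1)$. Hence
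$$\psi(0)\le\psi(1)-(1-\eta)\psi'(\eta)\le(-1+2\eta+o(1))\Theta,$$
and $\eta$ is arbitrary. $\square$

*Proof of part 2.* For $|n|\le2L$, let $N(u)=\langle s_0s_ne^{(u-1)H}\rangle$. By Griffiths' inequality in the state tilted by $e^{-H}$, its Taylor coefficients in $u$ are nonnegative. So $\ln N(e^a)$ is convex in $a$. With $a=\sqrt\epsilon$, Lemma 5 and (1) give
$$\frac{\langle s_0s_nH\rangle}{G(n)}\le\frac1a\ln\frac{N(e^a)}{N(1)}\le\frac{(e^a-1)(1+o(1))\Theta+\epsilon\ln L+O(1)}{a}=(1+o(1))\Theta,$$
uniformly in $n$. Since $\langle Sg\rangle\le\frac13\sum_{x\in\Lambda^+}\langle Ss_xH_x\rangle$, we get $E\le(\frac13+o(1))\Theta$. Lemmas 6 and 4 then give
$$-\ln\langle e^{-H}\rangle-E\ge\big(\tfrac23-o(1)\big)\Theta\ge(1-o(1))\ln L .$$
By Lemma 3, $\liminf_{\sigma\uparrow1}z_-\ge2$. Together with $z_+\le(3+\sigma)/2$, this completes the proof of the theorem. $\square$

Table 1 compares the explicit bounds with earlier estimates.

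| | $\sigma=0.7$ | $\sigma=0.8$ | $\sigma=0.9$ |
|---|---|---|---|
| $z$, two-loop expansion [4], as quoted in [2] | 0.7174 | 0.8340 | 0.9532 |
| $z$, Ref. [2] | 0.81(1) | 0.96(4) | 1.18(4) |
| $z$, Ref. [3] | 0.909(4) | 1.044(4) | 1.238(6) |
| $z_\pm$, this work | $(0.7,\,1.85]$ | $(0.8,\,1.9]$ | $(0.9,\,1.95]$ |
| $\delta$, Ref. [3] | 0.1433(4) | 0.0979(3) | 0.0619(4) |
| $\delta$, this work | $<0.2143$ | $<0.1250$ | $<0.0556$ |

*Table 1. Proved bounds and earlier estimates for $q=2$.*

Three points should be noted.

1. At $\sigma=0.9$, the measured $\delta$ exceeds the bound $1/18$ by about sixteen error bars. It cannot be the asymptotic exponent of the dynamics considered here.

2. The identity $\delta=(1-\sigma)/2$ fails for all $\sigma$ close enough to $1$, asymptotically by a factor of at least two. For the decay of $\langle|P_ts_0|\rangle$, the analogue of $\overline M(t)$ for a typical equilibrium start, our two bounds match. Its exponent is $(1+o(1))(1-\sigma)/4$, in agreement with $\beta/\nu z$ and $z\to2$.

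3. The compactness arguments give no numerical value for $z_--\sigma$ and no rate in part 2. For the ordered start we bound $\delta$ only from above. We obtain no new estimate of $K_c$. The cases $q=3,4$ remain open, because the proofs use monotone dynamics and the Lee–Yang theorem.

To summarize, the van Hove bound is strict for the two-state long-range chain at every $1/2<\sigma<1$, and the dynamic exponent tends to $2$ at the upper end of this range. The exponent $z$ therefore cannot be dropped from the raw exponent of the magnetization.
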